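\documentclass[oneside, 10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[breaklinks=true]{hyperref}

\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\G}{G}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\Gsc}{\G_\mathrm{sc}}
\newcommand{\rA}{\mathsf{A}}
\newcommand{\rD}{\mathsf{D}}
\newcommand{\rE}{\mathsf{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\inv}{^{-1}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[$\mathbb{A}^1$-invariance of $\K_2$ in simply-laced type]
{A short proof of the $\mathbb{A}^1$-invariance of $\K_2$ for simply-laced Chevalley groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Steinberg group, $\K_2$-functor, Horrocks theorem, coset complex.
{\em Mathematics Subject Classification:} 19C20, 20E42}

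\begin{document}

\begin{abstract}
We give a short proof of Sinchuk's theorem that $\K_2(\Phi, R[t]) = \K_2(\Phi, R)$ for a regular ring $R$
containing a field and an irreducible simply-laced root system $\Phi$ containing $\rA_4$.
Its main step, the Horrocks theorem for $\K_2$, is obtained by letting the Steinberg group act on the universal cover
of an analogue of the affine building over a local ring.
The proof also covers the type $\rE_8$, which Sinchuk's theorem excludes.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi$ be an irreducible root system of rank $\geq 2$, let $\Lambda$ be a lattice between its root and weight lattices,
and let $G = \G_\Lambda(\Phi, -)$ be the corresponding Chevalley--Demazure group scheme.
For a commutative ring $R$ the Steinberg group $\St(\Phi, R)$ maps to $G(R)$, and the kernel is the \emph{unstable $\K_2$-group} $\K_2^G(R)$.
For the simply-connected form $\Gsc(\Phi, -)$ it is written $\K_2(\Phi, R)$.

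The purpose of this paper is to give a simpler proof of the following result.

\begin{thm}\label{thm:main}
Suppose that $\Phi$ is irreducible, simply-laced and contains $\rA_4$, and that $R$ is a regular ring containing a field.
Then $\K_2^G(R) \to \K_2^G(R[t])$ is an isomorphism for every $G = \G_\Lambda(\Phi, -)$.
\end{thm}

For $\Phi \neq \rE_8$ this is the main theorem of S.~Sinchuk's paper~\cite[Theorem~1.1]{Si}.
The cases $\rA_{\geq 4}$ and, in characteristic $\neq 2$, $\rD_{\geq 7}$ were settled earlier by A.~Lavrenov, S.~Sinchuk and E.~Voronetsky~\cite{LSV}.
Their argument works for any $\Phi$ as above for which the \emph{Horrocks theorem} for $\K_2$ is available.
Like~\cite{Si}, we use this reduction unchanged; it is stated in Section~\ref{sec:main}.

The difficulty thus lies in the Horrocks theorem.
It was proved by M.~Tulenbaev~\cite{Tu} for $\rA_{\geq 4}$, by Lavrenov and Sinchuk~\cite{LS20} for $\rD_{\geq 7}$ with $2$ invertible,
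and in~\cite{Si} for domains and $\Phi \neq \rE_8$.
These proofs construct actions of Steinberg groups on sets of triples by explicit formulae.
The one in~\cite{Si} relies on two presentations of relative Steinberg groups, the centrality of $\K_2$, Allcock's presentation of affine Steinberg groups,
microweight representations, and the long proof of~\cite[Theorem~3]{LS20}.

Our proof of the Horrocks theorem (Theorem~\ref{thm:horrocks}) needs none of these, nor any earlier theorem about $\K_2$.
It applies to every local ring $A$.
We consider a complex $\Delta$ which is the affine building when $A$ is a field.
Each root element fixes half of an apartment of $\Delta$, and so has a preferred lift to the universal cover.
The lifts satisfy the Steinberg relations because two half-spaces meet unless they face in opposite directions.
This gives the required action without computation, and a filtration of $\Delta$ shows that it detects the elements we care about.
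The only substantial commutator calculations take place in the unipotent groups of types $\rA_4$ and $\rD_5$.

The topological tools are not new.
The link between amalgams and simple connectivity is a lemma of J.~Tits~\cite{Ti}.
Over a field, the filtration of a building by codistance goes back to H.~Abels~\cite{Abe} and P.~Abramenko~\cite{Abr};
see also A.~Devillers and B.~M\"uhlherr~\cite{DM}.
Closest in method are the work of T.~Marquis and B.~M\"uhlherr~\cite{MM}, who use twin chamber systems over local rings to present Kac--Moody groups,
and that of R.~Corveleyn~\cite{Co} on presentations of their Borel subgroups.
We use no result of these two papers, and we claim no priority for the filtration argument of Section~\ref{subsec:filtration}, which may overlap with them.
Lemma~\ref{lem:A4} is a classical kind of calculation, cf.~\cite[\S~5]{Mi}, \cite[\S~4]{SR},
and Lemma~\ref{lem:small} is in the spirit of~\cite{KS}.

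\section{Preliminaries}\label{sec:prelim}

From now on $\Phi$ is as in Theorem~\ref{thm:main}, with simple roots $\alpha_1, \ldots, \alpha_\ell$ and highest root $\theta$.
We fix a commutative local ring $A$ with residue field $\kappa$.
We write $[x, y] = xyx\inv y\inv$ and $x^y = y\inv x y$.

\subsection{Affine roots and Steinberg groups}
Regard the roots as linear forms on a Euclidean space $V$ of dimension $\ell$.
An \emph{affine root} is a function $a = \alpha + n$ on $V$, where $\alpha \in \Phi$ and $n \in \ZZ$; its gradient is $\nabla a = \alpha$.
It is \emph{positive} if $n > 0$, or if $n = 0$ and $\alpha > 0$.
The simple affine roots are $a_0 = 1 - \theta$ and $a_i = \alpha_i$ for $i \geq 1$.
They are indexed by the set $S = \{0, \ldots, \ell\}$ of vertices of the extended Dynkin diagram.
The corresponding reflections $s_i$ generate the affine Weyl group $W$, whose length function we denote by $|w|$.

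For $I \subseteq S$ let $W_I = \langle s_i \mid i \in I \rangle$, and let $\Psi_I$ be the set of affine roots in the span of the $a_i$, $i \in I$.
Every coset of $W_I$ has a unique shortest element, and $w$ is shortest in $wW_I$ if and only if $wa_i > 0$ for all $i \in I$.
If $I \neq S$, then $\Psi_I$ is a finite root system, which $\nabla$ identifies with a closed subsystem of $\Phi$.

For $a = \alpha + n$ and $r \in A$ put $x_a(r) = x_\alpha(rt^n)$ and $X_a = \{x_a(r) \mid r \in A\}$.
Expanding Laurent polynomials into monomials, one sees that $\St(\Phi, A[t^{\pm 1}])$ is presented by the generators $x_a(r)$ and the relations
\begin{equation}\label{eq:St}
\begin{aligned}
x_a(r)\, x_a(s) &= x_a(r + s), \\
[x_a(r), x_b(s)] &= x_{a+b}(N_{\nabla a, \nabla b}\, rs) && \text{if } \nabla a + \nabla b \in \Phi, \\
[x_a(r), x_b(s)] &= 1 && \text{if } \nabla a + \nabla b \notin \Phi \cup \{0\},
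\end{aligned}
\end{equation}
where $N_{\alpha, \beta} = \pm 1$ are the structure constants.

Let $E$ be the image of $\St(\Phi, A[t^{\pm 1}])$ in $\Gsc(\Phi, A[t^{\pm 1}])$; we keep the notation $x_a(r)$, $X_a$ in $E$.
Let $T \leq E$ be the group of $A$-points of the split maximal torus. Define subgroups of $E$ by
\begin{gather*}
U_I = \langle X_a \mid a \in \Psi_I,\ a > 0 \rangle, \qquad L_I = \langle X_{a_i}, X_{-a_i} \mid i \in I \rangle, \\
U = U_S, \qquad B = \langle T,\ X_a \mid a < 0 \rangle.
\end{gather*}
An element of $U \cap B$ is polynomial in both $t$ and $t\inv$, hence constant.
Its value at $t = 0$ is upper unipotent and its value at $t\inv = 0$ lies in the lower Borel subgroup. Therefore $U \cap B = 1$.

\begin{lemma}\label{lem:gen}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The group $U_I$ is generated by the $X_{a_i}$, $i \in I$.
\item The products $L_I U$ and $P_I := L_I B$ are groups.
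\item Every $g \in \St(\Phi, A[t])$ with $g(0) = 1$ lies in the subgroup generated by the $X_{a_i}$, $i \in S$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) It suffices to write each non-simple positive affine root $b = \beta + n$ as a sum of two positive ones.
For $n = 0$ this is well known.
If $n \geq 1$ and $\beta \neq -\theta$, then $\beta = \gamma + \gamma'$ for some roots $\gamma > 0$ and $\gamma'$, and $b = \gamma + (\gamma' + n)$.
If $\beta = -\theta$, then $n \geq 2$, and any decomposition $\beta = \gamma + \gamma'$ gives $b = (\gamma + 1) + (\gamma' + n - 1)$.

(2) Let $Q_i$ be generated by the $X_b$ with $b > 0$, $b \neq a_i$.
The decompositions just found show that the $X_b$ with $\nabla b = \pm \nabla a_i$ are redundant as generators.
For the other $b$, any affine root of the form $b \pm a_i$ is again positive and different from $a_i$.
So $L_{\{i\}}$ normalizes $Q_i$ by~\eqref{eq:St}.
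Hence $U = X_{a_i} Q_i$ and $U L_{\{i\}} \subseteq L_{\{i\}} U$.
It follows that $U L_I \subseteq L_I U$, so $L_I U$ is a group.
The same holds for negative roots, and $T$ normalizes every $X_a$, so $L_I B$ is a group.

(3) Let $L'$ and $U'$ be the subgroups of $\St(\Phi, A[t])$ defined in the same way as $L_{S \setminus \{0\}}$ and $U$.
The arguments for (1) and for $L_I U$ used only~\eqref{eq:St}, and they apply to $L'$ and $U'$.
Thus $L' = \St(\Phi, A)$ and $\St(\Phi, A[t]) = L'U'$.
Write $g = lu$ accordingly. Then $l = u(0)\inv \in U'$, so $g \in U'$.
\end{proof}

\subsection{Standard facts about Chevalley groups}
A bar denotes the image under reduction from $A$ to $\kappa$.
Since $A$ is local, $\bar E$, $\bar U$, $\bar B$ are the groups defined as above over $\kappa$.
We use the following classical facts; for (F1)--(F3) see~\cite[\S~3]{St} and~\cite[Exp.~XXII]{SGA}.
\begin{enumerate}[label=(F\arabic*)]
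\item For $I \neq S$ the group $U_I$ is presented by the relations~\eqref{eq:St} with positive $a, b \in \Psi_I$.
\item The group generated by $T$ and the elements $x_{a_i}(1) x_{-a_i}(-1) x_{a_i}(1)$ is an extension of $W$ by $T$.
A representative $\dot w$ of $w \in W$ satisfies $\dot w X_a \dot w\inv = X_{wa}$, and it lies in $P_I$ if $w \in W_I$.
\item Let $K \subsetneq S$ and $H = \Gsc(\Psi_K, -)$, with upper unipotent subgroup $H^+$ and lower Borel subgroup $H^-$.
Then $H(\kappa)$ is the union of the Bruhat cells $H^+(\kappa)\, v\, H^-(\kappa)$, $v \in W_K$.
Multiplication $H^+ \times H^- \to H$ is an open immersion, so an element of $H(A)$ lies in $H^+(A) H^-(A)$ whenever its reduction lies in the cell of $v = 1$.

There is a homomorphism $\varphi \colon H(A) \to \Gsc(\Phi, A[t^{\pm 1}])$, natural in $A$, which takes the root elements to the $x_a(r)$, $a \in \Psi_K$, and the torus into $T$.
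(Apply the diagonal automorphism of $H(A[t^{\pm 1}])$ that inserts the powers of $t$, and then the homomorphism given by $\nabla \Psi_K \subseteq \Phi$.)
\item The Birkhoff decomposition over the field $\kappa$: one has $\bar E = \bigsqcup_{w \in W} \bar U \dot w \bar B$.
Indeed, the $\bar X_a$ form an RGD system in $\bar E$ and so define a twin BN-pair, see~\cite[\S~6.3 and Ch.~8]{AB}.
\end{enumerate}

\subsection{Coset complexes}
For $I \subseteq S$ let $\sigma_I$ be the simplex with barycentric coordinates $(p_i)_{i \in I}$.
For $p \in \sigma_I$ put $J(p) = \{i \in I \mid p_i = 0\}$.
Given a group $\Gamma$ and an increasing family of subgroups $(\Gamma_J)_{J \subsetneq I}$, the \emph{coset complex} is
\[ C(\Gamma) = (\Gamma \times \sigma_I)/{\sim}, \qquad (g, p) \sim (g', p) \iff g\inv g' \in \Gamma_{J(p)}. \]
Its cells \emph{of type $J$} correspond to the cosets $g\Gamma_J$, and the faces of such a cell are the cells $g\Gamma_K$ of types $K \supseteq J$.
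Cells of type $\varnothing$ are \emph{chambers}, and $1 \times \sigma_I$ is the \emph{base chamber}.
The group $\Gamma$ acts on the left. For $I = \varnothing$ the complex is empty.

\emph{Tits' lemma} (\cite{Ti}, \cite[Proposition~II.12.20]{BH}) says the following.
If the $\Gamma_J$ generate $\Gamma$, then $C(\Gamma)$ is connected and its universal cover is $C(\widetilde\Gamma)$,
where $\widetilde\Gamma$ is the colimit (amalgam) of the groups $\Gamma_J$, $J \subsetneq I$.

We need three complexes, formed from the families $(P_J)$, $(U_J)$ and $(W_J)$:
\[ \Delta_I = C(P_I), \qquad Y_I = C(U_I), \qquad \Sigma_I = C(W_I). \]
For $|I| \geq 2$ they are connected, and $Y_I$ is simply connected if and only if the surjection $\widetilde U_I \to U_I$ is injective.
The complex $\Sigma_I$ is the Coxeter complex.
Thus $\Sigma_S = V$, while for $I \neq S$ it is the unit sphere in the reflection representation of $W_I$.
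In both cases the roots in $\Psi_I$ are functions on $\Sigma_I$, and the base chamber is given by $a_i \geq 0$, $i \in I$.

\section{Presentations of unipotent groups of small rank}\label{sec:small}

This section provides the base of an induction that is completed in Corollary~\ref{cor:Y}.
We write $X \perp X'$ if $X$ and $X'$ commute elementwise.
By the \emph{linear relations} on an ordered set of indices we mean the following relations among elements $x_{ij}(r)$, $i < j$:
additivity in $r$, $[x_{ij}(r), x_{jk}(s)] = x_{ik}(rs)$, and $X_{ij} \perp X_{kl}$ for $j \neq k$, $i \neq l$.

\begin{lemma}\label{lem:A4}
Let $x_{ij}(r)$, where $1 \leq i < j \leq 5$, $(i, j) \neq (1, 5)$ and $r \in A$, be elements of a group.
Suppose that the linear relations hold on $\{1, 2, 3, 4\}$ and on $\{2, 3, 4, 5\}$, and that $X_{12} \perp X_{45}$.
Then $x_{15}(r) := [x_{1m}(r), x_{m5}(1)]$ does not depend on $m \in \{2, 3, 4\}$, and the linear relations hold on $\{1, \ldots, 5\}$.
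\end{lemma}
\begin{proof}
We obtain in turn
\begin{align*}
X_{12} &\perp [X_{34}, X_{45}] = X_{35}, & X_{45} &\perp [X_{12}, X_{23}] = X_{13}, & X_{35} &\perp [X_{12}, X_{24}] = X_{14}, \\
X_{13} &\perp [X_{24}, X_{45}] = X_{25}, & X_{25} &\perp [X_{13}, X_{34}] = X_{14}.
\end{align*}
So $X_{1j} \perp X_{i5}$ for all distinct $i, j \in \{2, 3, 4\}$.
For $i < j$, conjugating $x_{i5}(rs) = [x_{ij}(r), x_{j5}(s)]$ gives
\[ x_{1i}(q)\, x_{i5}(rs)\, x_{1i}(q)\inv = [x_{1j}(qr) x_{ij}(r), x_{j5}(s)] = x_{i5}(rs) \cdot [x_{1j}(qr), x_{j5}(s)]. \]
The last two factors commute, so $[x_{1i}(q), x_{i5}(rs)] = [x_{1j}(qr), x_{j5}(s)]$.
Taking $r = 1$ and then $s = 1$, we see that $[x_{1m}(q), x_{m5}(r)]$ depends only on $qr$, and not on $m$.
Each of $X_{12}$, $X_{23}$, $X_{34}$, $X_{45}$ commutes with $X_{1m}$ and $X_{m5}$ for some $m$, namely $m = 3, 4, 2, 3$ respectively.
Hence $x_{15}(r)$ commutes with all the $X_{ij}$. Its additivity now follows from that of $x_{12}$.
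\end{proof}

\begin{lemma}\label{lem:small}
Let $I \subsetneq S$ and $|I| \geq 4$. If $\Psi_I$ is reducible, or of type $\rA_4$ or $\rD_5$, then $\widetilde U_I = U_I$.
\end{lemma}
\begin{proof}
Both groups are generated by the $X_{a_i}$, so it is enough to find a homomorphism $U_I \to \widetilde U_I$ that is the identity on these.
If $\Psi_I = \Psi_J \sqcup \Psi_K$ is reducible, then $U_I = U_J \times U_K$, and the simple root subgroups of the two factors commute in $\widetilde U_I$.
In the other cases we may change the signs of the root elements so that the structure constants are the usual ones.
Type $\rA_4$ then follows from Lemma~\ref{lem:A4} and (F1).

In type $\rD_5$ order the indices as $1 < \ldots < 5 < -5 < \ldots < -1$ and put $e_{-i} = -e_i$.
The positive roots are $e_i - e_j$ with $i < j$, $i \neq -j$, and the root elements are $x_{ij}(r) = x_{-j, -i}(-r)$.
A \emph{chain} is a set of indices with distinct absolute values.
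The defining relations of $U_I$ are those of the subgroup of type $\rD_4$ on the indices other than $\pm 1$,
the linear relations on all chains containing $1$, and
\begin{equation}\label{eq:last} X_{1j} \perp X_{1, -j}, \qquad j = 2, 3, 4, 5. \end{equation}
In $\widetilde U_I$ we are given the relations of $\rD_4$, the linear relations on the two chains $\{1, 2, 3, 4, \pm 5\}$, and $X_{12} \perp X_{jk}$ for $|j|, |k| \geq 3$.
We derive the rest.

\emph{Chains without $-2$.}
For $|j| \geq 3$ put $x_{1j}(r) = [x_{12}(r), x_{2j}(1)]$; this agrees with the elements already given.
By Lemma~\ref{lem:A4} the linear relations hold on a chain $1 < 2 < i < j < k$ as soon as they hold on $\{1, 2, i, j\}$.
Apply this successively to
\[ (i, j, k) = (3, \pm 5, -4), \quad (4, \pm 5, -3), \quad (\pm 5, -4, -3). \]
This gives the linear relations on all eight chains $\{1, 2, \pm 3, \pm 4, \pm 5\}$.

\emph{Chains with $-2$.}
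Lemma~\ref{lem:A4} now applies to every chain $1 < i < j < k < -2$, since $X_{1i} \perp X_{2, -k} = X_{k, -2}$ is a linear relation on $\{1, 2, i, -k\}$.
The resulting element $x_{1, -2}(r) = [x_{1m}(r), x_{m, -2}(1)]$ is the same for two chains that share an index $m$ with $|m| \geq 3$, and hence for all eight chains.

\emph{Relations~\eqref{eq:last}.}
We use the rule $x_{1i}(r)^{x_{ik}(s)} = x_{1i}(r) x_{1k}(rs)$.
For $j = 3, 4, 5$ the elements $u = x_{2j}(r) = x_{-j, -2}(-r)$ and $v = x_{2, -j}(s) = x_{j, -2}(-s)$ commute, while
\begin{align*}
x_{12}(1)^{uv} &= x_{12}(1)\, x_{1, -j}(s)\, x_{1j}(r)\, x_{1, -2}(-rs), \\
x_{12}(1)^{vu} &= x_{12}(1)\, x_{1j}(r)\, x_{1, -j}(s)\, x_{1, -2}(-rs).
\end{align*}
This proves~\eqref{eq:last} for these $j$.
Finally, conjugating $X_{12} \perp X_{1, -3}$ by $x_{23}(1)$ shows that $x_{12}(r) x_{13}(r)$ commutes with $x_{1, -3}(s) x_{1, -2}(-s)$.
Here $x_{13}(r)$ commutes with both of the latter factors and $x_{12}(r)$ with the first, so $X_{12} \perp X_{1, -2}$.
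\end{proof}

\section{Horrocks theorem for $\K_2$}\label{sec:horrocks}

\begin{thm}\label{thm:horrocks}
Let $A$ be a local ring. If $g \in \St(\Phi, A[t])$ and $h \in \St(\Phi, A[t\inv])$ have the same image in $\St(\Phi, A[t^{\pm 1}])$,
then they come from one and the same element of $\St(\Phi, A)$.
\end{thm}

The proof has three steps.
\begin{itemize}
\item \textbf{Step 1.} In Section~\ref{subsec:filtration} we compare the fundamental groups of $Y_I$ and $\Delta_I$.
\item \textbf{Step 2.} In Section~\ref{subsec:lifting} we lift the root elements to the universal cover of $\Delta_I$.
For $I \neq S$ this shows that $Y_I$ is simply connected, which is the input for Step~1 in the next rank.
\item \textbf{Step 3.} In Section~\ref{subsec:end} we read off the theorem from the case $I = S$.
\end{itemize}

\subsection{Filtration by codistance}\label{subsec:filtration}
Using (F4), define $\delta \colon E \to W$ by $\delta(g) = w$ if $\bar g \in \bar U \dot w \bar B$.

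\begin{lemma}\label{lem:coset}
Let $K \subsetneq S$ and $h \in E$, and let $w$ be the shortest element of $\delta(h) W_K$.
Then $\delta(hP_K) = wW_K$, and there is $g \in hP_K$ such that
\[ hP_K \cap \delta\inv(w) = g U_K B. \]
If $h \in U$, one can take $g = h$. In particular, $U \cap P_K = U_K$.
\end{lemma}
\begin{proof}
We have $\bar h \in \bar U \dot w \dot v_0 \bar b_0$ for some $v_0 \in W_K$ and $b_0 \in B$.
Put $g = h b_0\inv \dot v_0\inv$, so that $\bar g \in \bar U \dot w$; if $h \in U$, put $g = h$.
Then $\delta(g \dot v) = wv$ for all $v \in W_K$.
Since $w$ is shortest, $\dot w U_K \dot w\inv \subseteq U$, so $\delta$ equals $w$ on $gU_KB$.

As $P_K = L_K B$, every element of $hP_K$ has the form $g \varphi(l) b$ with $l \in H(A)$ and $b \in B$, in the notation of (F3).
If $\bar l$ lies in the Bruhat cell of $v \in W_K$, then the reduction of this element lies in
$\bar U \dot w \bar U_K \dot v \bar B = \bar U \dot w \dot v \bar B$, so $\delta$ takes the value $wv$ on it.
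If $v = 1$, then $\varphi(l) \in U_K B$ by (F3).
The last assertion follows from the case $h = 1$ and $U \cap B = 1$.
\end{proof}

We call $I \subseteq S$ \emph{admissible} if $|I| \geq 5$ and $Y_{I \setminus \{i\}}$ is simply connected for every $i \in I$.

\begin{prop}\label{prop:filtration}
If $I$ is admissible, then the natural map $Y_I \to \Delta_I$ is an embedding and induces an isomorphism of fundamental groups.
\end{prop}
\begin{proof}
It is an embedding because $U \cap P_J = U_J$.
For a cell $c = hP_J$ of $\Delta_I$ let $w(c) \in W_I$ be the shortest element of the coset $\delta(hP_J)$, and call $|w(c)|$ the \emph{height} of $c$.
A face $c'$ of $c$ either has smaller height or satisfies $w(c') = w(c)$.
So the cells of height $\leq n$ form a subcomplex $\Delta^n$.

Let $n \geq 1$. For $w \in W_I$ of length $n$ the set $K(w) = \{i \in I \mid wa_i > 0\}$ is a proper subset of $I$,
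and $w$ is shortest in $wW_J$ exactly when $J \subseteq K(w)$.
Call a cell $\tau$ of height $n$ \emph{critical} if its type is $K(w(\tau))$.
Every cell $c = hP_J$ of height $n$ has exactly one critical face of height $n$, namely $hP_{K(w(c))}$.

Fix a critical cell $\tau = gP_K$ of height $n$, with $g$ as in Lemma~\ref{lem:coset}. That lemma gives the following.
\begin{itemize}
\item The cells of height $n$ having $\tau$ as a face are the cells $guP_J$ with $u \in U_K$ and $J \subseteq K$.
For such $J$ one has $guP_J = gu'P_J$ if and only if $uU_J = u'U_J$.
\item The cells $guP_J$ with $u \in U_K$ and $J \not\subseteq K$ have height less than $n$.
\end{itemize}
Consider the map $U_K \times \sigma_I \to \Delta^n$, $(u, p) \mapsto (gu, p)$.
It factors through the quotient that identifies $(u, p)$ with $(u', p)$ when $u\inv u' \in U_{K \cap J(p)}$.
This quotient is the join $\sigma_{I \setminus K} * Y_K$, which is the cone over
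\[ Z = \partial \sigma_{I \setminus K} * Y_K. \]
The subcomplex $Z$ consists of the points with $J(p) \not\subseteq K$, so it is mapped into $\Delta^{n-1}$.
The remaining open cells of the cone are mapped bijectively onto the open cells of height $n$ having $\tau$ as a face.
Thus $\Delta^n$ is obtained from $\Delta^{n-1}$ by attaching one cone for each critical cell, along a map $Z \to \Delta^{n-1}$.

Put $m = |I \setminus K| \geq 1$. Then $Z$ is the $(m - 1)$-fold suspension of $Y_K$.
The complex $Y_K$ is simply connected if $m = 1$, connected if $m = 2$, and nonempty if $m = 3$.
So $Z$ is simply connected in these cases, and it is automatically so if $m \geq 4$.
By van Kampen's theorem, attaching the cones changes neither the set of components nor their fundamental groups.
Since $\Delta_I = \bigcup_n \Delta^n$ is connected, $\Delta^0$ is connected and $\pi_1(\Delta^0) \cong \pi_1(\Delta_I)$.

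It remains to see that $\Delta^0 = Y_I$.
The complex $\Delta^0$ is the union of the closed chambers $hB$ with $\delta(h) = 1$, and it contains $Y_I$.
If such a chamber has a face $uP_J$ with $u \in U_I$, then $h \in uU_JB$ by Lemma~\ref{lem:coset}, so the chamber lies in $Y_I$.
Hence $Y_I$ is a union of components of the connected complex $\Delta^0$.
\end{proof}

\subsection{Construction of the action on the universal cover}\label{subsec:lifting}

\begin{prop}\label{prop:lifting}
Let $I$ be admissible. The elements $x_a(r)$, $a \in \Psi_I$, acting on $\Delta_I$, have lifts $y_a(r)$ to the universal cover $\widetilde\Delta_I$ such that:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item the $y_a(r)$ satisfy the relations~\eqref{eq:St};
\item the action of $\widetilde U_I$ on $\widetilde\Delta_I$ that they define by \textup{(1)} and \textup{(F1)} is faithful;
\item if $I = S$, all the $y_{\alpha + n}(r)$ with $n \leq 0$ have a common fixed point.
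\end{enumerate}
\end{prop}
\begin{proof}
Define $\iota \colon \Sigma_I \to \Delta_I$ by $(w, p) \mapsto (\dot w, p)$.
The space $\Sigma_I$ is Euclidean or a sphere of dimension $\geq 4$, so $\iota$ lifts to a map $f \colon \Sigma_I \to \widetilde\Delta_I$.

For $a \in \Psi_I$ let $D_a \subseteq \Sigma_I$ be the half-space or hemisphere on which $a \leq 0$.
It is the union of the closed chambers $w$ with $w\inv a < 0$.
For these $w$ we have $\dot w\inv X_a \dot w \subseteq B$, so $x_a(r)$ fixes $\iota(D_a)$ pointwise.
Since $D_a$ is connected, $x_a(r)$ has a unique lift $y_a(r)$ that fixes $f(D_a)$ pointwise.

(1) If $\nabla a + \nabla b \neq 0$, then $D_a \cap D_b$ contains a point $z$.
This point also lies in $D_{a+b}$ when $a + b$ is an affine root.
The two sides of the relation in~\eqref{eq:St} involving $a$ and $b$, written for the $y$'s, lift the same homeomorphism of $\Delta_I$ and both fix $f(z)$.
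So they are equal.

(2) By Proposition~\ref{prop:filtration} the preimage of $Y_I$ in $\widetilde\Delta_I$ is the universal cover of $Y_I$.
By Tits' lemma we may identify it with $C(\widetilde U_I)$, so that the base chamber is the image under $f$ of the base chamber of $\Sigma_I$.
For $i \in I$ the map $y_{a_i}(r)$ and the left translation by $x_{a_i}(r) \in \widetilde U_I$ lift the same homeomorphism of $Y_I$.
Both fix the face of type $\{i\}$ of the base chamber, so they agree on $C(\widetilde U_I)$.
These elements generate $\widetilde U_I$, so all of $\widetilde U_I$ acts on $C(\widetilde U_I)$ by left translations.
This action is free on chambers because $U_\varnothing = 1$.

(3) The origin of $V = \Sigma_S$ lies in $D_{\alpha + n}$ for $n \leq 0$, so $f(0)$ is such a point.
\end{proof}

\begin{cor}\label{cor:Y}
If $I \subsetneq S$, $|I| \geq 4$ and $\Psi_I$ is not of type $\rD_4$, then $Y_I$ is simply connected.
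Consequently, $S$ is admissible.
\end{cor}
\begin{proof}
We use induction on $|I|$. By Lemma~\ref{lem:small} we may assume that $\Psi_I$ is of type $\rA_5$ or has rank $\geq 6$.
Then no $\Psi_{I \setminus \{i\}}$ is of type $\rD_4$, so $I$ is admissible by induction.
By Proposition~\ref{prop:lifting} and (F1), the group $\widetilde U_I$ has a faithful action that factors through $U_I$. Hence $\widetilde U_I = U_I$.

The first assertion applies to every $S \setminus \{i\}$.
This is clear if $\ell \geq 5$. If $\ell = 4$, then $\Phi = \rA_4$ and each $\Psi_{S \setminus \{i\}}$ is of type $\rA_4$.
\end{proof}

\subsection{End of the proof}\label{subsec:end}

\begin{proof}[Proof of Theorem~\ref{thm:horrocks}]
We first show that $g$ is constant. Multiplying $g$ and $h$ by $g(0)\inv$, we may assume that $g(0) = 1$.

By Corollary~\ref{cor:Y} and Proposition~\ref{prop:lifting}(1), the group $\St(\Phi, A[t^{\pm 1}])$ acts on $\widetilde\Delta_S$, covering the action of $E$ on $\Delta_S$.
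The common image of $g$ and $h$ in $E$ is polynomial in both $t$ and $t\inv$, so it is constant and therefore trivial.
Thus $g$ acts as a deck transformation.
It acts in the same way as $h$, which has a fixed point by Proposition~\ref{prop:lifting}(3). Hence $g$ acts trivially.

By (F1) there is a natural homomorphism $\widetilde U_S \to \St(\Phi, A[t])$, and by Lemma~\ref{lem:gen}(3) the element $g$ is the image of some $u \in \widetilde U_S$.
This $u$ acts trivially on $\widetilde\Delta_S$, so $u = 1$ by Proposition~\ref{prop:lifting}(2). Thus $g = 1$.

By the symmetry $t \leftrightarrow t\inv$ the element $h$ is constant too. Setting $t = 1$ shows that the two constants agree.
\end{proof}

\section{Proof of the main result}\label{sec:main}

We use the following criterion, which concerns an arbitrary group-valued functor.

\begin{thm}[{\cite[Theorem~2.2]{LSV}}]\label{thm:criterion}
Let $k$ be a field and let $\mathcal F$ be a functor from commutative Noetherian $k$-algebras to groups with the following properties.
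\begin{enumerate}[label=\textup{(A\arabic*)}]
\item $\mathcal F$ commutes with those filtered colimits that are Noetherian.
\item For every $R$ and $a \in R$, the kernel of $\mathcal F(R \times_{R_a} R_a[t]) \to \mathcal F(R)$ maps injectively to $\mathcal F(R_a[t])$.
Here $R_a[t] \to R_a$ is the evaluation at $0$.
\item If $R \subseteq R'$ is an \'etale extension of domains, $a \in R$ is not invertible in $R'$ and $R/aR \to R'/aR'$ is bijective, then the map
\[ \Ker(\mathcal F(R) \to \mathcal F(R_a)) \to \Ker(\mathcal F(R') \to \mathcal F(R'_a)) \]
is surjective.
\item $\mathcal F(A) = \mathcal F(A[t]) \times_{\mathcal F(A[t^{\pm 1}])} \mathcal F(A[t\inv])$ for every local domain $A$.
\item $\mathcal F(F[t]) = \mathcal F(F)$ for every field $F$.
\end{enumerate}
Then $\mathcal F(R) \to \mathcal F(R[t])$ is an isomorphism for every geometrically regular $k$-algebra $R$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
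Let $k$ be the prime field contained in $R$. It is perfect, so $R$ is geometrically regular over $k$.
Take $\mathcal F = \K_2(\Phi, -)$. Property (A4) follows from Theorem~\ref{thm:horrocks}.
The other four were already known for all irreducible simply-laced $\Phi$ of rank $\geq 3$, including $\rE_8$.
Namely, (A1) is immediate from the definitions; (A2) follows from Tulenbaev's lifting property, proved in~\cite[\S\S~2 and~4]{LS17};
(A3) is the Nisnevich gluing of~\cite[Theorem~4.1]{LSV}; and (A5) is U.~Rehmann's theorem~\cite[Korollar to Satz~1]{Re}.
(Property (A5) also follows from Section~\ref{subsec:end}: over a field $\Delta_S$ is an affine building, hence contractible, so every deck transformation is trivial.)
Therefore $\K_2(\Phi, R[t]) = \K_2(\Phi, R)$.

Now let $\Lambda$ be arbitrary. It suffices to show that every $g \in \K_2^G(R[t])$ with $g(0) = 1$ is trivial.
The image of $g$ in $\Gsc(\Phi, R[t])$ lies in the kernel of the isogeny to $G$, and so in the split maximal torus.
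As $R$ is reduced, $R[t]^\times = R^\times$, so this image is constant and hence trivial.
Thus $g \in \K_2(\Phi, R[t]) = \K_2(\Phi, R)$, and $g = g(0) = 1$.
\end{proof}

\end{document}
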